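# Weak-variance bounds for the distributions of martingales in Banach spaces

Claude

*Autonomous unpublished manuscript*

The norm of a martingale in a 2-smooth Banach space is bounded pathwise by a real-valued process whose fluctuations are controlled by the weak conditional variance. This gives exponential inequalities in which the strong variance, multiplied by the smoothness constant, enters as a shift with the best possible coefficient. It also gives a two-parameter spectrum of Rosenthal–Burkholder type bounds, which strengthens that of Pinelis (1994). Up to an absolute factor, the spectrum is optimal jointly in the order of the moment, the smoothness constant, both variances and the size of the increments. An extension to UMD spaces follows from a further result: the decoupling constants of a Banach space are bounded uniformly in the order of the moment. This answers, for Banach spaces, a question of Cox and Veraar.

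## 1. Introduction

Let $\mathcal X\ne\{0\}$ be a real separable Banach space, and let $U$ be the closed unit ball of its dual. Write $\mathcal M(\mathcal X)$ for the class of $\mathcal X$-valued martingales $f=(f_j)_{j\ge0}$ with $f_0=0$, on arbitrary filtered probability spaces $(\Omega,F,(F_j),\mathbf P)$. Put $d_j=f_j-f_{j-1}$, and let $\mu_j$ be a regular conditional distribution of $d_j$ given $F_{j-1}$. Conditional expectations $\mathbf E_{j-1}$ of functions of $d_j$ are computed from $\mu_j$. Set

$$f^*=\sup_j\|f_j\|,\qquad d^*=\sup_j\|d_j\|,$$

$$s_2^2=\sum_j\mathbf E_{j-1}\|d_j\|^2,\qquad \sigma^2=\sup_{y\in U}\sum_j\mathbf E_{j-1}\langle y,d_j\rangle^2 .$$

We call $s_2^2$ the strong and $\sigma^2$ the weak conditional variance. The latter is measurable, since by Fatou's lemma the supremum may be restricted to a countable weak\*-dense set. Always $\sigma\le s_2$, and the gap may be large: for $n$ orthonormal vectors with independent random signs, $\sigma=1$ and $s_2=\sqrt n$.

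The relation $E_1\preceq E_2$ means that $E_1\le AE_2$ with an absolute constant $A$, and $\asymp$ means that both $\preceq$ and $\succeq$ hold. The letter $Z$ denotes a standard normal variable.

The space $\mathcal X$ is $(2,D)$-smooth if

$$\|x+u\|^2+\|x-u\|^2\le2\|x\|^2+2D^2\|u\|^2\qquad(x,u\in\mathcal X).\tag{1.1}$$

Necessarily $D\ge1$. For such spaces, Theorem 4.1 of Pinelis (1994) states that

$$\|f^*\|_p\preceq c\|d^*\|_p+\sqrt c\,e^{p/c}D\|s_2\|_p,\qquad p\ge2,\quad 1\le c\le p.\tag{1.2}$$

The coefficient of $\|s_2\|_p$ here is never below $D\sqrt p$. One case of our main result, Theorem 4.1, is

$$\|f^*\|_p\preceq D\|s_2\|_p+\sqrt p\,\|\sigma\|_p+p\|d^*\|_p .\tag{1.3}$$

In (1.3) the factors $D$ and $\sqrt p$ are separated, and $\sqrt p$ multiplies only the weak variance.

Section 2 contains the pathwise reduction.

Section 3 derives exponential bounds from it, including a martingale analogue of the Talagrand–Bousquet inequality.

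Section 4 gives the spectrum of moment bounds, and shows that the coefficient of $D\|s_2\|_p$ in (1.3) may be taken arbitrarily close to 1.

Section 5 proves optimality for every value of $D$.

Section 6 replaces smoothness by the decoupling property.

Earlier work is discussed next to the results to which it relates.

## 2. Preliminaries: a pathwise reduction to real-valued processes

In Sections 2–4, $\mathcal X$ is $(2,D)$-smooth. It is then reflexive, so $U$ is norm separable.

**Lemma 2.1.** *Let $\rho>0$, let $\psi$ be a bounded continuous convex function on $U$, and put*

$$\Phi(x)=\sup_{y\in U}\Big\{\langle y,x\rangle-\frac\rho2\|y\|^2-\psi(y)\Big\}.$$

*Then $\Phi$ is 1-Lipschitz. For each $x$, all maximizing sequences converge to a unique maximizer $y(x)$, and*

$$0\le\Phi(x+u)-\Phi(x)-\langle y(x),u\rangle\le\frac{D^2\|u\|^2}{2\rho}\qquad(u\in\mathcal X).\tag{2.1}$$

*Proof.* We first recall the dual form of (1.1); cf. Ball, Carlen and Lieb (1994). For $y,z\in\mathcal X^*$ and $x,u\in\mathcal X$,

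$$\begin{aligned}\tfrac12\|y+z\|^2+\tfrac12\|y-z\|^2&\ge\langle y+z,x+u\rangle+\langle y-z,x-u\rangle-\tfrac12\|x+u\|^2-\tfrac12\|x-u\|^2\\&\ge2\langle y,x\rangle+2\langle z,u\rangle-\|x\|^2-D^2\|u\|^2 .\end{aligned}$$

The supremum of the last line over $x,u$ is $\|y\|^2+D^{-2}\|z\|^2$.

Fix $x$, and let $G(y)$ be the expression in braces. By what was just shown,

$$G\Big(\frac{y+y'}2\Big)\ge\frac{G(y)+G(y')}2+\frac{\rho}{8D^2}\|y-y'\|^2 .$$

Hence every maximizing sequence is Cauchy, and there is a unique maximizer $y_0=y(x)$. The function $\Delta=G(y_0)-G\ge0$ satisfies

$$\Delta(y)\ge2\Delta\Big(\frac{y+y_0}2\Big)+\frac{\rho}{4D^2}\|y-y_0\|^2 .$$

Iteration gives $\Delta(y)\ge\rho\|y-y_0\|^2/(2D^2)$. The middle term of (2.1) equals $\sup_{y\in U}\{\langle y-y_0,u\rangle-\Delta(y)\}$, and both bounds follow. Finally, $\Phi$ is a supremum of 1-Lipschitz functions. ∎

**Theorem 2.2.** *Let $f\in\mathcal M(\mathcal X)$ and $\rho>0$. Let $\psi_j(y)$ be $F_{j-1}$-measurable for each $y\in U$, and bounded, continuous and convex in $y$. Then there are $F_{j-1}$-measurable $y_j\in U$ and $F_j$-measurable real $\eta_j$ such that, with $\xi_j=\langle y_j,d_j\rangle$,*

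$$0\le\eta_j\le\frac{D^2\|d_j\|^2}{2\rho},\qquad|\xi_j+\eta_j|\le\|d_j\|,\tag{2.2}$$

*and, for all $n$,*

$$\|f_n\|\le\frac\rho2+\sup_{y\in U}\sum_{j\le n}\psi_j(y)+\sum_{j\le n}\big(\xi_j+\eta_j-\psi_j(y_j)\big).\tag{2.3}$$

*Proof.* Let $\Phi_j$ be the function of Lemma 2.1 for $\psi=\psi_1+\dots+\psi_j$, and let $y_j$ be the maximizer defining $\Phi_j(f_{j-1})$. In a fixed dense sequence in $U$, choose the first point at which this supremum is attained within $1/m$. These points are $F_{j-1}$-measurable and converge to $y_j$ as $m\to\infty$, so $y_j$ is $F_{j-1}$-measurable.

Put $\eta_j=\Phi_j(f_j)-\Phi_j(f_{j-1})-\xi_j$. Lemma 2.1 gives (2.2). Using $y_j$ as a competitor in the definition of $\Phi_{j-1}(f_{j-1})$, we get $\Phi_j(f_{j-1})\le\Phi_{j-1}(f_{j-1})-\psi_j(y_j)$. Therefore

$$\Phi_j(f_j)-\Phi_{j-1}(f_{j-1})\le\xi_j+\eta_j-\psi_j(y_j).$$

Sum over $j\le n$, and use $\Phi_0(0)=0$ and $\Phi_n(f_n)\ge\|f_n\|-\rho/2-\sup_y\sum_{j\le n}\psi_j(y)$. ∎

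**Remark.** The choice of $y_j$ is the "follow the regularized leader" rule of online optimization, where the inclusion of known convex penalties is standard; see McMahan (2017). Rakhlin and Sridharan (2017) derived martingale inequalities from pathwise bounds of this kind, and Cutkosky and Mehta (2021) used a related reduction to dimension one. Below, the penalties $\psi_j$ are conditional variances or cumulants. The terms $-\psi_j(y_j)$ then compensate the real martingale $\sum\xi_j$. What remains is a supremum of a sum, as in the definition of $\sigma$, rather than a sum of suprema.

## 3. Exponential bounds in terms of the weak variance

**Theorem 3.1.** *Let $f\in\mathcal M(\mathcal X)$ and $\lambda,b,\Lambda>0$. Suppose that almost surely*

$$\sum_j\mathbf E_{j-1}\|d_j\|^2e^{\lambda\|d_j\|}\le b^2,\qquad\sup_{y\in U}\sum_j\ln\mathbf E_{j-1}e^{\lambda\langle y,d_j\rangle}\le\Lambda .$$

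*Then $\mathbf P(f^*>Db+r)\le e^{-\lambda r+\Lambda}$ for all $r>0$.*

*Proof.* Apply Theorem 2.2 with $\rho=Db$ and $\psi_j(y)=\lambda^{-1}\ln\mathbf E_{j-1}e^{\lambda\langle y,d_j\rangle}\ge0$. By (2.2),

$$e^{\lambda(\xi_j+\eta_j)}\le e^{\lambda\xi_j}+\lambda\eta_je^{\lambda\|d_j\|}.$$

Thus $\mathbf E_{j-1}e^{\lambda(\xi_j+\eta_j-\psi_j(y_j))}\le1+\kappa_j$, where $\kappa_j=\frac{\lambda D}{2b}\mathbf E_{j-1}\|d_j\|^2e^{\lambda\|d_j\|}$. Consequently

$$G_n=\exp\sum_{j\le n}\big[\lambda(\xi_j+\eta_j-\psi_j(y_j))-\kappa_j\big]$$

is a supermartingale with $G_0=1$. Since $\sum\kappa_j\le\lambda Db/2$, (2.3) gives $\lambda\|f_n\|\le\lambda Db+\Lambda+\ln G_n$. Now use the maximal inequality for nonnegative supermartingales. ∎

For $r,a,w>0$, let $\gamma(\lambda,a)=(e^{\lambda a}-1-\lambda a)/(\lambda a^2)$, and consider Bennett's bound

$$\begin{aligned}\Pi(r;a,w)&=\inf_{\lambda>0}e^{-\lambda(r-\gamma(\lambda,a)w^2)}\\&=\exp\Big\{\frac ra-\Big(\frac ra+\frac{w^2}{a^2}\Big)\ln\Big(1+\frac{ra}{w^2}\Big)\Big\}\le\Big(\frac{ew^2}{ra}\Big)^{r/a}.\end{aligned}\tag{3.1}$$

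It increases in $a$ and in $w$, and it is unchanged when all three arguments are multiplied by the same number. Its usual Bernstein form is

$$\Pi\big(w\sqrt{2t}+at/3;\,a,w\big)\le e^{-t},\qquad t>0.\tag{3.2}$$

The next two theorems assume nothing about $f\in\mathcal M(\mathcal X)$. For $a,b,v>0$, put

$$\mathcal E=\{d^*\le a,\ s_2\le b,\ \sigma\le v\}.$$

**Theorem 3.2.** *For all $r>0$,*

$$\mathbf P(f^*>Db+r,\ \mathcal E)\le\Pi(r;a,w),\qquad\text{where } w=b\wedge\Big(v+\frac{Da}2\Big).\tag{3.3}$$

Note that

$$w^2\le v^2+aDb,\tag{3.4}$$

because $w^2-v^2=(w-v)(w+v)\le(Da/2)(2b)$ when $w>v$.

**Theorem 3.3.** *If $r\ge Db$ and $\theta=2\wedge\frac{D^2a}{2r}$, then*

$$\mathbf P(f^*>3r,\ \mathcal E)\le\Pi(r;a,v)+\Pi(r;\theta a,\theta b).$$

Both proofs use the following version of the argument of Freedman (1975).

**Lemma 3.4.** *Let $(\zeta_j)$ be an adapted sequence of square-integrable real random variables. Let $\lambda$ be the minimizer in (3.1), and let $\gamma=\gamma(\lambda,a)$. Outside an event of probability at most $\Pi(r;a,w)$, the condition $\sup_j\zeta_j\le a$ implies*

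$$\sum_{j\le n}(\zeta_j-\mathbf E_{j-1}\zeta_j)\le r+\gamma\Big(\sum_{j\le n}\mathbf E_{j-1}\zeta_j^2-w^2\Big)\quad\text{for all }n.$$

*Proof.* For every real $u$,

$$e^{\lambda u}I\{u\le a\}\le1+\lambda u+\lambda\gamma u^2 .$$

For $u\le a$ this holds because $(e^x-1-x)/x^2$ increases. For $u>a$ the right side is positive. Hence

$$\prod_{j\le n}I\{\zeta_j\le a\}\exp\big\{\lambda(\zeta_j-\mathbf E_{j-1}\zeta_j-\gamma\mathbf E_{j-1}\zeta_j^2)\big\}$$

is a nonnegative supermartingale starting at 1. The probability that it ever exceeds $e^{\lambda(r-\gamma w^2)}$ is at most $\Pi(r;a,w)$. ∎

In the two proofs below we assume that $s_2\le b$ everywhere. This is achieved by multiplying $d_j$ by the predictable indicator of $\{\sum_{i\le j}\mathbf E_{i-1}\|d_i\|^2\le b^2\}$, which changes nothing on $\mathcal E$. We also write

$$\bar\eta_j=\eta_jI\{\|d_j\|\le a\},\qquad u_n^2=\sum_{j\le n}\mathbf E_{j-1}\xi_j^2 .$$

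Note that $\mathbf E_{j-1}\xi_j=0$, and that $\bar\eta_j=\eta_j$ on $\mathcal E$.

*Proof of Theorem 3.2.* Take $\gamma$ from Lemma 3.4. Put $\gamma'=0$ if $w=b$, and $\gamma'=\gamma w/v$ otherwise. Apply Theorem 2.2 with $\rho=Db$ and $\psi_j(y)=\gamma'\mathbf E_{j-1}\langle y,d_j\rangle^2$, and let $\zeta_j=\xi_j+\bar\eta_j$. By (2.2),

$$|\zeta_j|\le\|d_j\|,\qquad\sum_j\mathbf E_{j-1}\zeta_j\le\frac{Db}2,\qquad0\le\bar\eta_j\le\frac{Da}{2b}\|d_j\| .$$

The first of these relations, and the third combined with Minkowski's inequality, give

$$\sum_{j\le n}\mathbf E_{j-1}\zeta_j^2\le b^2\wedge(u_n+Da/2)^2 .$$

So, on $\mathcal E$ and outside the exceptional event of Lemma 3.4, (2.3) yields

$$\|f_n\|\le Db+r+\gamma'(v^2-u_n^2)+\gamma\big[b^2\wedge(u_n+Da/2)^2-w^2\big]\quad\text{for all }n.$$

If $w=b$, the right side is at most $Db+r$. Otherwise $w=v+Da/2$, and the Cauchy–Schwarz inequality gives

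$$(u_n+Da/2)^2\le w\Big(\frac{u_n^2}v+\frac{Da}2\Big)=w^2-\frac wv(v^2-u_n^2).$$

Again $\|f_n\|\le Db+r$. ∎

*Proof of Theorem 3.3.* Let $\gamma$ correspond in Lemma 3.4 to the triple $(r,a,v)$. Apply Theorem 2.2 with $\rho=r$ and $\psi_j(y)=\gamma\mathbf E_{j-1}\langle y,d_j\rangle^2$. By (2.2), $0\le\bar\eta_j\le\theta\|d_j\|$ and

$$\sum_j\mathbf E_{j-1}\bar\eta_j\le\frac{D^2b^2}{2r}\le\frac r2 .$$

Apply Lemma 3.4 to $(\xi_j)$ with $(r,a,v)$, and to $(\bar\eta_j)$ with $(r,\theta a,\theta b)$. On $\mathcal E$, outside the two exceptional events,

$$\gamma v^2+\sum_{j\le n}\xi_j-\gamma u_n^2\le r,\qquad\sum_{j\le n}\eta_j\le\frac{3r}2\qquad\text{for all }n.$$

By (2.3), $f^*\le3r$ there. ∎

Theorem 3.4 of Pinelis (1994) gives $\mathbf P(f^*\ge r)\le2\Pi(r;a,Db)$ when $d^*\le a$ and $s_2\le b$ almost surely. Theorem 3.2 replaces the scale $Db$ by $w\le b$, at the cost of a shift. It is stronger for large deviations when $D>1$ or $w<b$. When $D=1$ and $w=b$, the unshifted bound is preferable. By (3.4), Theorem 3.2 also gives the form of the inequality of Talagrand (1996) and Bousquet (2002) for independent summands, with $Db$ in the role of the expected norm.

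An additive dependence on $D$ is already present in Juditsky and Nemirovski (2008) and in Rakhlin and Sridharan (2017), Section 2. There, however, the deviations are measured by strong quantities. The same is true of the Fuk–Nagaev bound of Mollenhauer and Fiedler (2025), and of the Euclidean refinements of Juškevičius and Šileikis (2026).

In Hilbert spaces, $s_2^2$ and $\sigma^2$ are the trace and the operator norm of the predictable covariance. Bounds in these terms are known there: see Kallenberg and Sztencel (1991) for continuous martingales, and Janz (2026) for bounded increments. Janz's self-normalized inequalities rest on a log-determinant potential and use the whole spectrum of the covariance, so our results do not contain them.

Theorem 3.2 nevertheless gains on those inequalities in some Hilbertian regimes. Take $a=1$, confidence level $1-e^{-1}$, and let $v\to0$. Janz's Bennett boundary with parameter $\rho$ becomes $\rho h^{-1}(1/\rho+b^2/(2\rho^2))$, where $h(u)=(1+u)\ln(1+u)-u$. For large $b$ and any $\rho$, this exceeds $b$ by an amount $\succeq\sqrt b$. The boundary given by (3.2) and (3.3) is below $b+2$.

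## 4. A two-parameter spectrum of Rosenthal–Burkholder type bounds

**Theorem 4.1.** *Let $\mathcal X$ be $(2,D)$-smooth, $f\in\mathcal M(\mathcal X)$ and $p,c,k\ge1$. Put $M=D\wedge\sqrt k$. Then*

$$\|f^*\|_p\le23\Big[(c\vee M\sqrt k)\|d^*\|_p+\sqrt c\,e^{p/c}\|\sigma\|_p+(D\vee Me^{p/k})\|s_2\|_p\Big].\tag{4.1}$$

*In particular,*

$$\|f^*\|_p\le63\big(D\|s_2\|_p+\sqrt p\,\|\sigma\|_p+p\|d^*\|_p\big),\tag{4.2}$$

$$\|f^*\|_p\le46\big(c\|d^*\|_p+(D\vee\sqrt c\,e^{p/c})\|s_2\|_p\big).\tag{4.3}$$

**Theorem 4.2.** *Under the same assumptions, let $0<\varepsilon\le1$ and $t=p\ln(8/\varepsilon^2)$. Then*

$$\|f^*\|_p\le(1+7\varepsilon)\Big(D\|s_2\|_p+\frac{3\sqrt t}{\varepsilon}\|\sigma\|_p+\frac{9t}{\varepsilon^2}\|d^*\|_p\Big).$$

We pass from tails to moments by the good-$\lambda$ method of Burkholder (1973), as does Pinelis (1994). Since Theorems 3.2 and 3.3 allow unbounded increments, no symmetrization is needed.

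**Lemma 4.3.** *Let $a,b,v,u,m>0$, and suppose that $\mathbf P(f^*>u,\ \mathcal E)\le\delta$ for every $f\in\mathcal M(\mathcal X)$. If $L\ge u+a+m$ and $\kappa:=\delta(L/m)^p<1$, then for every $f\in\mathcal M(\mathcal X)$,*

$$\|f^*\|_p\le\frac L{1-\kappa}\Big(\frac{\|d^*\|_p}a+\frac{\|s_2\|_p}b+\frac{\|\sigma\|_p}v\Big).$$

*Proof.* We may assume that the right side is finite and that $f$ is stopped at a fixed time. Then $\|f^*\|_p<\infty$. Put $W=(d^*/a)\vee(s_2/b)\vee(\sigma/v)$. For $x>0$, let $\tau=\inf\{j:\|f_j\|>mx\}$.

On $\{\tau=i,\ W\le x\}$ we have $\|f_i\|\le(m+a)x$. Under $\mathbf P(\,\cdot\mid\tau=i)$, the sequence $((f_{i+j}-f_i)/x)_{j\ge0}$ is a martingale, and its event $\mathcal E$ contains $\{W\le x\}$. Apply the hypothesis to it and sum over $i$:

$$\mathbf P(f^*>Lx,\ W\le x)\le\delta\,\mathbf P(f^*>mx).\tag{4.4}$$

Integration against $px^{p-1}dx$ gives $\|f^*\|_p^p\le L^p\|W\|_p^p+\kappa\|f^*\|_p^p$, and the lemma follows. ∎

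*Proof of Theorem 4.1.* Apply Theorem 3.3 with $r=6$ and

$$a=\frac1{c\vee M\sqrt k},\qquad v=\frac{e^{-p/c}}{\sqrt c},\qquad b=\frac1{D\vee Me^{p/k}} .$$

By (3.1),

$$\Pi(6;a,v)\le\Pi(6;1/c,v)\le(e^{1-2p/c}/6)^{6c}\le e^{-12p}.$$

Next, $\theta\le2M/\sqrt k$. This is clear if $M=\sqrt k$. If $M=D$, it follows from $\theta\le D^2a/12$ and $a\le1/(D\sqrt k)$. Thus $\theta a\le2/k$ and $\theta b\le2e^{-p/k}/\sqrt k$, so that

$$\Pi(6;\theta a,\theta b)\le(e^{1-2p/k}/3)^{3k}\le e^{-6p}.$$

Lemma 4.3 now applies with $u=18$, $m=1$, $L=20$ and $\delta=2e^{-6p}$. Here $\kappa=2(20e^{-6})^p<0.1$, which proves (4.1). Take $c=k=p$ to obtain (4.2). Take $k=c$ and use $\sigma\le s_2$ to obtain (4.3). ∎

*Proof of Theorem 4.2.* Let $b=1/D$ and $a=v^2=\varepsilon^2/(9t)$. By (3.4), $w^2\le2\varepsilon^2/(9t)$, and so $w\sqrt{2t}+at/3\le\varepsilon$. By Theorem 3.2 and (3.2), Lemma 4.3 applies with $u=1+\varepsilon$, $m=\varepsilon$, $L=1+3\varepsilon$ and $\delta=e^{-t}$. Here $\kappa\le(\varepsilon/2)^p\le\varepsilon/2$, and hence

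$$\frac L{1-\kappa}\le(1+3\varepsilon)(1+\varepsilon)\le1+7\varepsilon .\qquad∎$$

Even (4.3), which ignores the weak variance, implies (1.2) for every $c$: it replaces the product of $D$ and $\sqrt c\,e^{p/c}$ by their maximum. When $\|d^*\|_p$ is negligible, (4.3) gains a factor of order $D\wedge\sqrt p$. If in addition $\sqrt p\,\|\sigma\|_p\le D\|s_2\|_p$, then (4.2) gains a factor of order $\sqrt p$, even in Hilbert spaces.

Pinelis (2012) obtained Rosenthal-type bounds in which $D$ enters through sums such as $p-2+D^2$. These require nonrandom bounds on each $\mathbf E_{j-1}\|d_j\|^2$, and do not involve $\sigma$.

There is no conflict with the optimality of (1.2) proved in Pinelis (1994). In that result only $\|d^*\|_p$ and the product $D\|s_2\|_p$ are prescribed, and the extremal order is attained on the real line.

## 5. Optimality of the bounds

Fix $p>2$, $D\ge1$, $a>0$ and $0<v\le b$. Let $B$ be the supremum of $\|f^*\|_p$ over all $(2,D)$-smooth $\mathcal X$ and all $f\in\mathcal M(\mathcal X)$ with

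$$\|d^*\|_p\le a,\qquad\|s_2\|_p\le b,\qquad\|\sigma\|_p\le v .$$

With $M=D\wedge\sqrt k$ as before, put

$$\hat B=\inf_{c,k\ge1}\big[(c\vee M\sqrt k)a+\sqrt c\,e^{p/c}v+(D\vee Me^{p/k})b\big],$$

$$B^*=Db+\sqrt p\,v+aN_v+a\big(N_b\wedge D\sqrt{N_b}\big),\qquad N_x=1\vee\frac p{\ln(e+pa^2/x^2)} .$$

The examples lie in $L^q=L^q[0,1]$ with $q=D^2+1$. This space is $(2,D)$-smooth by Proposition 2.1 of Pinelis (1994).

**Theorem 5.1.** *One has $B\asymp\hat B\asymp B^*$. This remains true if $B$ is defined using only sums of independent symmetric random vectors in $L^q$.*

The leading constants cannot be improved either.

**Theorem 5.2.** *(i) Suppose that, for some $p\ge1$ and $C<\infty$, all $f\in\mathcal M(L^q)$ satisfy*

$$\|f^*\|_p\le\alpha D\|s_2\|_p+C(\|\sigma\|_p+\|d^*\|_p).$$

*Then $\alpha\ge1$.*

*(ii) Let $\alpha_1,\alpha_2,\alpha_3\in(0,1]$. Suppose that (3.3) holds for all $D$, with $\alpha_1Db$ in place of $Db$ and with $w=\alpha_2v+\alpha_3Da/2$. Then $\alpha_1=\alpha_2=\alpha_3=1$.*

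Let $\phi_1,\phi_2,\dots\in L^q$ be the Rademacher functions. We need the standard estimates

$$\Big\|\sum_jt_j\phi_j\Big\|\le D\Big(\sum_jt_j^2\Big)^{1/2},\qquad\|\phi_1+\dots+\phi_m\|\succeq m\wedge D\sqrt m .\tag{5.1}$$

The first follows from (1.1) by induction, since the norm does not depend on the signs of the $t_j$. For the second, take $i=m\wedge\lfloor q/2\rfloor$ and note that

$$\int_0^1(\phi_1+\dots+\phi_m)^{2i}\ge\binom mi\frac{(2i)!}{2^i}\ge\Big(\frac{2mi}{e^2}\Big)^i .$$

For $0<\beta\le n$, let $\chi_1,\dots,\chi_n$ be independent, with $\mathbf P(\chi_j=\pm1)=\beta/(2n)$ and $\mathbf P(\chi_j=0)=1-\beta/n$. For $u>0$, consider two martingales in $L^q$:

- **(R)** $d_j=u\chi_j$, regarded as a constant function. Here $s_2=\sigma=u\sqrt\beta$.
- **(V)** $d_j=u\chi_j\phi_j$. Here $s_2=u\sqrt\beta$. By (5.1) and duality, $\sigma\le Du\sqrt{\beta/n}$.

In both cases $d^*\le u$.

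*Proof of Theorem 5.1.* Theorem 4.1 gives $B\le23\hat B$.

To show that $\hat B\preceq B^*$, fix $x>0$ and put $z=pa^2/x^2$. Then

$$xe^{p/(4N_x)}\le x(e+z)^{1/4}\preceq x+a\sqrt{N_x}.$$

The last step is clear for $z\le1$. For $z>1$, we have $x(e+z)^{1/4}\preceq a\sqrt p\,z^{-1/4}\preceq a\sqrt{N_x}$. Choose $c=4N_v\le4p$ and $k=4N_b$. It follows that

$$\sqrt c\,e^{p/c}v\preceq\sqrt p\,v+aN_v,\qquad Me^{p/k}b\preceq Db+aM\sqrt k .$$

Since $M\sqrt k=k\wedge D\sqrt k$, this gives $\hat B\preceq B^*$.

It remains to bound $B$ from below by each term of $B^*$.

Take $\beta=n$ and let $n\to\infty$. Example (R) with $u=v/\sqrt n$ gives $B\ge v\|Z\|_p\succeq\sqrt p\,v$. Example (V) with $u=b/\sqrt n$ has $d^*\to0$ and $\sigma\to0$, and gives $B\succeq Db$ by (5.1).

Next take (R) with $n=1$, $u=a\beta^{-1/p}$ and $\beta\to0$. Then $\|d^*\|_p=a$, and $s_2\to0$ because $p>2$. So $B\ge a$. This accounts for the term containing $N_x$ whenever $N_x=1$.

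Finally, let $x\in\{v,b\}$ and $N_x>1$. Put $m=\lfloor N_x\rfloor$, $u=a$ and $\beta=m\wedge(x^2/a^2)$. Consider the event that exactly $m$ of the $\chi_j$ equal 1 and all the others vanish. As $n\to\infty$, its probability tends to

$$e^{-\beta}\frac{(\beta/2)^m}{m!}\ge\Big(\frac\beta{2em}\Big)^m\ge\big(2e(e+z)\big)^{-m}\ge e^{-3p},$$

where we used $m\le p$ and $m\ln(e+z)\le p$. For $x=v$, example (R) gives $B\succeq am\succeq aN_v$. For $x=b$, example (V) satisfies $\sigma\le v$ for large $n$, and (5.1) gives $B\succeq a(N_b\wedge D\sqrt{N_b})$. ∎

*Proof of Theorem 5.2.* Take $\beta=b^2$, and define $f\in\mathcal M(L^q)$ recursively by

$$d_j=\chi_j\phi_jg_j,\qquad g_j=f_{j-1}/\|f_{j-1}\|,\qquad j\le n,$$

with $g_j=1$ if $f_{j-1}=0$. As a function on $[0,1]$, $g_j$ depends only on $\phi_1,\dots,\phi_{j-1}$. Hence $d^*\le1$ and $s_2=b$. Moreover $\|f_n\|=R_{J_n}$, where $J_n$ is the number of nonzero $\chi_j$ and

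$$R_0=0,\qquad R_{i+1}=\|R_i+\phi_1\| .$$

Since $q\ge2$, we have $R_{i+1}^2\ge R_i^2+1$. Taylor's formula gives $\|1+t\phi_1\|^2=1+D^2t^2+O(t^4)$ as $t\to0$. Therefore $R_{i+1}^2=R_i^2+D^2+O(1/i)$, and $R_i=D\sqrt i+o(1)$.

The indices $1,\dots,n$ split into at most $J_n+1$ intervals on which $g_j$ is constant. Applying (5.1) on each interval, we get $\sigma^2\le(J_n+1)D^2b^2/n$. Thus, as $n\to\infty$, $\sigma\to0$ in every $L^p$, while $J_n$ converges in law to a Poisson variable $J$ with mean $b^2$. As $b\to\infty$, $R_J-Db$ converges in law to $DZ/2$.

In (i), letting $n\to\infty$ gives $\mathbf ER_J\le\alpha Db+C$ for all $b$. Hence $\alpha\ge1$.

In (ii), take $a=1$, let $n\to\infty$, and then let $v\to0$:

$$\mathbf P(R_J>\alpha_1Db+r)\le\Pi(r;1,\alpha_3D/2).$$

If $\alpha_1<1$, the left side tends to 1 as $b\to\infty$, which is impossible. So $\alpha_1=1$, and the same limit with $r=Dx/2$ gives $\mathbf P(Z>x)\le\Pi(x;2/D,\alpha_3)$. Letting $D\to\infty$, we obtain $\mathbf P(Z>x)\le e^{-x^2/(2\alpha_3^2)}$ for all $x>0$. Hence $\alpha_3=1$.

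Lastly, example (R) with $\beta=n$, $u=a=n^{-1/2}$ and $b=v=1$ gives, in the limit, $\mathbf P(Z>D+r)\le e^{-r^2/(2\alpha_2^2)}$ for all $r>0$. Hence $\alpha_2=1$. ∎

## 6. Spaces with the decoupling property

Now let $\mathcal X$ be any separable Banach space, and let $f=(0,f_1,\dots,f_n)$ be any adapted sequence. Equip $\Omega\times\mathcal X^n$ with the measure $\mathbf P(d\omega)\mu_1(\omega,dx_1)\cdots\mu_n(\omega,dx_n)$. The coordinates $\tilde d_j=x_j$ form the decoupled tangent sequence of $(d_j)$. Put $\tilde f_j=\tilde d_1+\dots+\tilde d_j$ and

$$T_p(f)=\Big(\int\|x_1+\dots+x_n\|^p\,\mu_1(dx_1)\cdots\mu_n(dx_n)\Big)^{1/p},$$

so that $\|\tilde f_n\|_p=\|T_p(f)\|_p$. We shall use the inequality

$$\mathbf P(d^*>x)\le2\mathbf P(\tilde d^*>x),\qquad\mathbf P(\tilde d^*>x)\le2\mathbf P(d^*>x),\tag{6.1}$$

due to Hitczenko (1988), Lemma 1.

Let $K_p(\mathcal X)$ be the least constant such that $\|f_n\|_p\le K_p(\mathcal X)\|\tilde f_n\|_p$ for all adapted $L^p$-sequences on all probability spaces. Cox and Veraar (2011) showed that this constant is finite for all $p$ if it is finite for one. This is the case for UMD spaces and for $L^1$.

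Hitczenko (1994) proved that $\sup_{p\ge1}K_p(\mathbb R)<\infty$. Cox and Veraar extended this to Hilbert spaces and left open whether it holds in general. We know of no earlier answer.

**Theorem 6.1.** *For every separable Banach space $\mathcal X$ and all $p\ge1$, one has $K_p(\mathcal X)\preceq K_1(\mathcal X)$.*

**Corollary 6.2.** *If $f\in\mathcal M(\mathcal X)$ is stopped at time $n$ and $p\ge2$, then*

$$\|f^*\|_p\preceq K_1(\mathcal X)\big(\|T_1(f)\|_p+\sqrt p\,\|\sigma\|_p+p\|d^*\|_p\big).$$

Thus (1.3) extends to spaces that are not 2-smooth, such as $L^q$ with $1\le q<2$. The conditional mean $T_1(f)$ takes the place of $Ds_2$.

Write $K=K_1(\mathcal X)\ge1$, and assume that $K<\infty$. The main step is to use the $L^1$ decoupling inequality under a conditioned measure. Paying for conditioning by relative entropy is an idea of Marton (1986).

**Lemma 6.3.** *If the $\mu_j$ are symmetric, $d^*\le1$ and $T_p(f)\le1$ almost surely, then $\mathbf P(f^*>64K)\le e^{-2p}$.*

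*Proof.* Fix $\omega$, and consider the independent symmetric vectors $x_j$ with laws $\mu_j(\omega,\cdot)$. Let $S$ be their sum, and let $S^*$ be the maximal norm of their partial sums. Each sum $x_{i+1}+\dots+x_n$ has $p$th moment at most 1. By Lévy's inequality, the maximal norm of its partial sums exceeds 15 with probability at most $2\cdot15^{-p}\le e^{-2p}$.

Since $\|x_j\|\le1$, stopping at the first passage over $16m$ shows by induction that $S^*>16m$ has probability at most $e^{-2pm}$. Hence

$$\int e^{p\|S\|/16}\,d(\otimes_j\mu_j)\le\sum_{m\ge0}e^{p(m+1)-2pm}\le e^{2p}.\tag{6.2}$$

Stop $f$ when its norm first exceeds $64K$; this preserves the hypotheses. Let $\Gamma=\{\|f_n\|>64K\}$, and suppose that $\mathbf P(\Gamma)>0$. Put $\mathbf Q=\mathbf P(\,\cdot\mid\Gamma)$, and let $\nu_j$ be the conditional law of $d_j$ given $F_{j-1}$ under $\mathbf Q$.

Write $H$ for relative entropy, and let $Y_j=\mathbf P(\Gamma\mid F_j)/\mathbf P(\Gamma)$. By conditional Jensen's inequality, $H(\nu_j|\mu_j)\le\mathbf E^{\mathbf Q}_{j-1}\ln(Y_j/Y_{j-1})$. Since $\mathbf E^{\mathbf Q}\ln Y_0\ge0$, summation gives

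$$\mathbf E^{\mathbf Q}\sum_jH(\nu_j|\mu_j)\le\ln\frac1{\mathbf P(\Gamma)}.$$

The inequality $\int g\,d\nu\le H(\nu|\mu)+\ln\int e^g\,d\mu$, applied to the product measures, combines with (6.2) to give

$$\int\|S\|\,d(\otimes_j\nu_j)\le\frac{16}p\Big(\sum_jH(\nu_j|\mu_j)+2p\Big)\qquad\mathbf Q\text{-a.s.}$$

The left side is $T_1(f)$ computed under $\mathbf Q$. By the definition of $K$,

$$64K\le\mathbf E^{\mathbf Q}\|f_n\|\le\frac{16K}p\Big(\ln\frac1{\mathbf P(\Gamma)}+2p\Big),$$

that is, $\mathbf P(\Gamma)\le e^{-2p}$. ∎

*Proof of Theorem 6.1.* The passage from the lemma to moments follows the scheme of Hitczenko (1994).

Suppose first that the $\mu_j$ are symmetric. Let $T_{p,j}$ be $T_p$ of the sequence stopped at time $j$. It is $F_{j-1}$-measurable and nondecreasing in $j$. Put $W=d^*\vee T_p(f)$. For $x>0$, let $\tau=\inf\{j:\|f_j\|>64Kx\}$. Under $\mathbf P(\,\cdot\mid\tau=i)$, consider the sequence with increments

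$$x^{-1}d_j\,I\{\|d_j\|\le x,\ T_{p,j}\le x\},\qquad j>i.$$

Deleting or symmetrically truncating terms of a sum of independent symmetric vectors does not increase its $p$th moment. So this sequence satisfies the hypotheses of Lemma 6.3. On $\{W\le x\}$ its increments equal $d_j/x$. As in (4.4),

$$\mathbf P(f^*>129Kx,\ W\le x)\le e^{-2p}\,\mathbf P(f^*>64Kx).$$

Since $e^{-2p}(129/64)^p<1/2$, integration gives $\|f^*\|_p\le258K\|W\|_p$. By (6.1) and Lévy's inequality, $\|d^*\|_p\le4\|\tilde f_n\|_p$. Therefore $\|f_n\|_p\preceq K\|\tilde f_n\|_p$.

For general $f$, enlarge $F_j$ by $\tilde d_1,\dots,\tilde d_j$. Given the past in this filtration, $(d_j,\tilde d_j)$ has law $\mu_j\otimes\mu_j$. Thus $f-\tilde f$ has conditionally symmetric increments, and $T_p(f-\tilde f)\le2T_p(f)$. By the symmetric case,

$$\|f_n\|_p\le\|f_n-\tilde f_n\|_p+\|\tilde f_n\|_p\preceq K\|\tilde f_n\|_p .\qquad∎$$

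*Proof of Corollary 6.2.* For a sum $S$ of independent centered vectors $x_j$, Proposition 3.1 of Giné, Latała and Zinn (2000) states that

$$\|S\|_p\preceq\mathbf E\|S\|+\sqrt p\,\sup_{y\in U}\Big(\sum_j\mathbf E\langle y,x_j\rangle^2\Big)^{1/2}+p\,\big\|\max_j\|x_j\|\big\|_p .$$

Apply this to $(\tilde d_j)$ for fixed $\omega$, take $L^p$-norms in $\omega$, and use (6.1). This gives

$$\|\tilde f_n\|_p\preceq\|T_1(f)\|_p+\sqrt p\,\|\sigma\|_p+p\|d^*\|_p .$$

Doob's inequality and Theorem 6.1 complete the proof. ∎
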